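\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
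\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}

\title[CY traces and varieties with tilting objects]{Calabi-Yau Traces and Singularities of Varieties with Tilting Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the node is the only odd-dimensional isolated complete intersection singularity whose singularity category is that of a finite dimensional algebra. Hence it is the only such singularity on a Gorenstein projective variety with isolated singularities and a tilting object. In even dimension we show that only simple singularities can occur, and on rational surfaces only those of type $A$.
\end{abstract}
\maketitle

\section{Introduction}
A tilting object identifies the derived category of a projective variety with that of a finite dimensional algebra. For singular varieties, tilting objects and the more general semiorthogonal decompositions of Kawamata type have been constructed on toric surfaces \cite{KKS} and on some nodal threefolds \cite{Ka,KPS}. Kuznetsov and Shinder \cite{KS} placed these examples in a general theory of absorption of singularities, where dg algebras appear as well. A basic problem is to determine which singularities can occur.

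Kalck, Pavic and Shinder \cite{KPS} found an obstruction in negative $K$-theory. The work closest to ours is that of Kalck, Klapproth and Pavic \cite{KKP}. They proved that an odd-dimensional projective variety with a tilting object and only ADE singularities is nodal. Their obstruction comes from loops and $2$-cycles in quivers of cluster tilting objects, and it applies to many other hypersurface singularities. This leaves the question whether \emph{any} isolated hypersurface singularity other than the node can occur in odd dimension.

In this paper we answer the question, for all isolated complete intersections and also for dg algebras. We work over $\CC$. By an \emph{ICIS} we mean a non-regular complete local complete intersection $\CC$-algebra with residue field $\CC$, of positive dimension and with an isolated singularity. A \emph{node} is a hypersurface singularity of type $A_1$. Our dg algebras are finite dimensional and concentrated in degrees $\le 0$. We say that such a dg algebra $\Lambda$ \emph{covers} $R$ if there is a full triangle functor $\Dsg(\Lambda)\to\Dsg(R)$ which is dense up to direct summands.

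\begin{theorem}[Theorem \ref{thm:odd}]\label{intro:odd}
For an ICIS $R$ of odd dimension, the following are equivalent.
\begin{itemize}
\item[(a)] $R$ is a node.
\item[(b)] $\Dsg(R)\simeq\Dsg(\Lambda)$ for a finite dimensional algebra $\Lambda$.
\item[(c)] $R$ is covered by a dg algebra.
\end{itemize}
\end{theorem}

Our second result concerns the other parity.

\begin{theorem}[Theorem \ref{thm:even}]\label{intro:even}
An ICIS of even dimension which is covered by a dg algebra is a simple hypersurface singularity, that is, of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

For varieties we obtain the following.

\begin{theorem}[Theorems \ref{thm:var}, \ref{thm:DE} and Corollary \ref{cor:rational}]\label{intro:var}
Let $X$ be a Gorenstein projective variety with isolated singularities.
\begin{itemize}
\item[(1)] Assume that $X$ has a tilting object or a Kawamata type decomposition. Then each complete intersection singularity of $X$ is a node if $\dim X$ is odd, and is simple if $\dim X$ is even.
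\item[(2)] Assume that $X$ has a tilting object. If $X$ is a rational surface, or if $X$ is a local complete intersection with $H^2(X,T_X)=0$, then all singularities of $X$ are of type $A$.
\end{itemize}
\end{theorem}

In particular, a del Pezzo surface with Du Val singularities has no tilting object if one of them is of type $D$ or $E$.

In even dimension our classification is not complete. Each $A_n$ is realized by $\CC[x]/(x^{n+1})$, but we do not decide whether types $D$ and $E$ are realized by some finite dimensional algebra.

A related setting appears in Luo's treatment \cite{Luo} of Wiedemann's configurations. For a representation-finite Gorenstein order, she shows under mild assumptions that the radicals of the indecomposable projective modules satisfy two conditions in the stable category. They detect every object, and the morphisms between them follow a pattern which she calls $0$-Calabi-Yau. This distinguishes them from the $(-1)$-Calabi-Yau configurations of self-injective algebras. In particular, a radical fixed by the Nakayama functor has a stable endomorphism ring of length two \cite[Theorem 3.3]{Luo}. We observe that the resulting nilpotent endomorphism cannot come from any finite dimensional algebra when the category is $0$-Calabi-Yau (Example \ref{ex:order}). Over an ICIS, Eisenbud operators lower the degree of the Calabi-Yau trace to $0$ or $1$, with the following effect.
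\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\dim R$ & degree of the trace & what is excluded & what remains\\
\hline
odd & $0$ & radical morphisms & $A_1$\\
\hline
even & $1$ & continuous families & $A$, $D$, $E$\\
\hline
\end{tabular}
\end{center}

Thus the proofs of Theorems \ref{intro:odd} and \ref{intro:even} have two steps.
\begin{itemize}
\item[(A)] We show that a covered category satisfies two vanishing conditions on traces (Theorems \ref{thm:nil} and \ref{thm:KS}).
\item[(B)] We test these conditions on explicit objects. Here the residue field resembles a configuration (Proposition \ref{pro:conf}).
\end{itemize}
Unlike \cite{KKP}, we need neither cluster tilting objects nor algebras of finite global dimension.

Several ingredients are borrowed. The first vanishing condition is an elementary relative of Lenzing's theorem on nilpotent elements \cite{Le}, which is also behind the no loop theorem \cite{ILP}. The second uses the classical Kodaira-Spencer class of a derivation of the ground field. Our test objects are Koszul objects as in \cite{AI} and the matrix factorizations of Buchweitz, Greuel and Schreyer \cite{BGS}.

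Section \ref{s:pre} collects the facts that we use, and Section \ref{s:cat} carries out (A). Step (B) is done for odd dimension in Section \ref{s:odd} and for even dimension in Section \ref{s:even}. Section \ref{s:DE} treats projective varieties, where types $D$ and $E$ are excluded by monodromy.

\section{Preliminaries}\label{s:pre}
All categories and functors are $\CC$-linear, and varieties are integral. We write $ba$ for the composition of $a:X\to Y$ and $b:Y\to Z$.

\subsection{Singularity categories}
Let $\Lambda$ be a dg algebra as in the introduction, for example an ordinary finite dimensional algebra. We denote by $\Db(\Lambda)$ the derived category of dg modules with finite dimensional total cohomology, and put $\Dsg(\Lambda)=\Db(\Lambda)/\per\Lambda$. Each object of $\Db(\Lambda)$ is obtained from the finitely many simple $H^0(\Lambda)$-modules by shifts and cones. The singularity category of a noetherian ring or a variety is defined in the same way, using coherent modules.

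A perfect complex $E$ on a projective variety $X$ is a \emph{tilting object} if it generates $\per X$ as a thick subcategory and $\Ext^i(E,E)=0$ for $i\neq0$. Then $\Lambda=\End(E)$ satisfies $\Db(X)\simeq\Db(\Lambda)$ and $\per X\simeq\mathrm{K}^{\mathrm b}(\add E)\simeq\per\Lambda$. Hence $\Dsg(X)\simeq\Dsg(\Lambda)$.

A \emph{Kawamata type decomposition} is an admissible semiorthogonal decomposition $\Db(X)=\langle\mathcal A,\mathcal B_1,\dots,\mathcal B_m\rangle$ with $\mathcal A\subset\per X$ and $\mathcal B_j\simeq\Db(\Lambda_j)$ for finite dimensional algebras $\Lambda_j$.

\begin{proposition}\label{pro:global}
Let $X$ be a Gorenstein projective variety with isolated singularities.
\begin{itemize}
\item[(1)] \cite[Section 4]{KPS} A Kawamata type decomposition induces an equivalence $\Dsg(X)\simeq\Dsg(\Lambda_1\times\dots\times\Lambda_m)$.
\item[(2)] \cite{Or,KMV} The functor $\Dsg(X)\to\prod_{x}\Dsg(\widehat{\cO}_{X,x})$, where $x$ runs over the singular points, is fully faithful and dense up to direct summands.
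\end{itemize}
\end{proposition}

\subsection{Complete intersections}\label{ss:ci}
Let $Q=\CC[[x_1,\dots,x_e]]$ with maximal ideal $\fn$. We write an ICIS as $R=Q/(f_1,\dots,f_c)$ for a regular sequence in $\fn^2$, and put $d=\dim R$ and $k=Q/\fn$.

By \cite{Bu}, we may identify $\Dsg(R)$ with the stable category of maximal Cohen-Macaulay modules, and with the homotopy category of acyclic complexes $(P,\delta)$ of finitely generated free $R$-modules. \emph{We fix bases of all terms}, so that $\delta$ consists of matrices. Each object is isomorphic to a \emph{minimal} complex, that is, one with all entries in $\fn R$.

Lift $\delta$ to matrices $\tilde\delta$ over $Q$ and write
\begin{equation}\label{eq:eis}
\tilde\delta^2=f_1\tilde t_1+\dots+f_c\tilde t_c .
\end{equation}
The \emph{Eisenbud operator} $\chi_i:P\to P[2]$ is the reduction of $\tilde t_i$ to $R$. Put $S=\CC[\chi_1,\dots,\chi_c]$, with $\deg\chi_i=2$.

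\begin{proposition}\label{pro:facts}
The following hold.
\begin{itemize}
\item[(1)] \cite{Au} The category $\Dsg(R)$ is Hom-finite and Krull-Schmidt, and there is a bifunctorial isomorphism $\Hom(X,Y)\cong\Hom(Y,X[d-1])^*$.
\item[(2)] \cite{Ei} The $\chi_i$ are natural transformations $\mathrm{id}\to[2]$ which commute with each other and with $[1]$. If $c=1$, then $\chi_1$ is invertible.
\item[(3)] \cite{Sj}, \cite[Section 10.2]{Av} The $S$-module $\Ext^*_R(k,k)$ is free of finite rank. If $c=1$, then it is the Clifford algebra over $S$ on the space $\Ext^1_R(k,k)=(\fn/\fn^2)^*$ with relations $\xi^2=q(\xi)\chi_1$. Here $q$ is the quadratic part of $f_1$, up to a non-zero scalar.
\end{itemize}
\end{proposition}

\subsection{The residue field as a configuration}
For $X\in\Dsg(R)$, the spaces $H^n(X):=\Hom(X,k[n])$ form a graded $S$-module. If $X$ is a minimal complex $P$, then $H^n(X)=\Hom_R(P^{-n},k)$, and $\chi_i$ acts by composition with $\tilde t_i$ modulo $\fn$. The following standard properties resemble the two conditions of \cite[Section 3]{Luo}.

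\begin{proposition}\label{pro:conf}
The object $k\in\Dsg(R)$ satisfies the following.
\begin{itemize}
\item[(C1)] If $X\neq0$, then $H^n(X)\neq0$ for all $n$.
\item[(C2)] If $c=1$ and $R$ is not a node, then $\End(k\oplus k[1])$ has non-zero radical.
\end{itemize}
\end{proposition}
\begin{proof}
(C1) Let $X$ be a minimal complex $P$. If $H^n(X)=0$, then $P^{-n}=0$. The cokernel of $P^{-n-1}\to P^{-n}$ represents a shift of $X$, so $X=0$.

(C2) We have $H^n(k)=\Ext^n_R(k,k)$ for $n\gg0$, and $\chi_1$ is invertible. Hence $H^*(k)=\Ext^*_R(k,k)[\chi_1^{-1}]$. By the Morse lemma $q$ is degenerate, so its radical contains some $\xi\neq0$. This element has square zero and anticommutes with $\Ext^1_R(k,k)$. It therefore generates a non-zero graded ideal of $H^*(k)$ with square zero. The $2\times2$ matrices with entries in this ideal form a non-zero nilpotent ideal of $\End(k\oplus k[1])$.
\end{proof}

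For $c\ge2$ we use the following objects built from $k$.

\begin{lemma}\label{lem:koszul}
Let $c\ge2$, and let $\theta$ be $\chi_2^2$ or $\chi_2-\lambda\chi_1$ with $\lambda\in\CC$. There is an object $K_\theta\in\Dsg(R)$ with the following properties.
\begin{itemize}
\item[(1)] In large degrees, $H^*(K_\theta)$ agrees with a non-zero graded free module of finite rank over $S/(\theta,\chi_3,\dots,\chi_c)$.
\item[(2)] The morphism $\chi_1:K_\theta\to K_\theta[2]$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a homogeneous $\sigma\in S$ is injective on $H^*(X)$ in large degrees, and let $X'$ be the cone of $\sigma:X\to X[\deg\sigma]$. By the long exact sequence, the $S$-module $H^*(X')$ agrees in large degrees with a shift of $H^*(X)/\sigma H^*(X)$. Starting from $k$, we apply this successively to the regular sequence $\theta,\chi_3,\dots,\chi_c$. By Proposition \ref{pro:facts} (3), we obtain an object satisfying (1).

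By (1), $\chi_1$ is bijective on $H^*(K_\theta)$ in large degrees. Its cone is therefore zero by (C1).
\end{proof}

\subsection{Traces}
\begin{definition}
An \emph{$m$-trace} on a triangulated category is a family of linear maps $t_X:\Hom(X,X[m])\to\CC$ such that
\[ t_X(ba)=t_Y(a[m]\,b)\qquad\text{for all } a:X\to Y \text{ and } b:Y\to X[m]. \]
\end{definition}

\begin{remark}\label{rem:trace}
(1) The images of the identity morphisms under the isomorphism of Proposition \ref{pro:facts} (1) form a $(d-1)$-trace $t$ on $\Dsg(R)$, the \emph{Calabi-Yau trace}. It is non-degenerate: if $b:X\to X[d-1]$ satisfies $t_X(ba)=0$ for all $a\in\End(X)$, then $b=0$.

(2) Let $t$ be an $m$-trace and $\eta:\mathrm{id}\to[j]$ a natural transformation. Then $b\mapsto t_X(\eta_{X[m-j]}\,b)$ is an $(m-j)$-trace, because $a[m]\,\eta_{X[m-j]}=\eta_{Y[m-j]}\,a[m-j]$ for $a:X\to Y$.
\end{remark}

Besides the $\chi_i$, we need natural transformations of degree one. Let $\partial$ be a derivation of the field $\CC$ which kills all coefficients of $f_1,\dots,f_c$. Acting on coefficients, it gives derivations of $Q$ and $R$, and we apply it to matrices entry by entry. Differentiating $\delta^2=0$ shows that
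\[ \kappa_P:=\partial\delta:P\to P[1] \]
is a chain map. For a chain map $a:(P,\delta)\to(P',\delta')$, differentiating $a\delta=\delta'a$ gives
\[ a\,\partial\delta-(\partial\delta')\,a=\delta'\,\partial a-(\partial a)\,\delta . \]
Thus $\kappa$ is a natural transformation $\mathrm{id}\to[1]$ on $\Dsg(R)$, the \emph{Kodaira-Spencer class} of $\partial$. We have $\kappa_P=0$ if and only if
\begin{equation}\label{eq:conn}
\partial\delta=A\delta-\delta A
\end{equation}
for some $R$-linear map $A:P\to P$ of degree zero.

\section{Categorical obstructions}\label{s:cat}
\begin{assumption}\label{ass}
Throughout this section, we fix
\begin{itemize}
\item a finite dimensional dg algebra $\Lambda$ in degrees $\le0$;
\item a triangulated category $\cT$;
\item a full triangle functor $F:\Dsg(\Lambda)\to\cT$ which is dense up to direct summands.
\end{itemize}
\end{assumption}

We prove two vanishing theorems. The first concerns endomorphisms.

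\begin{theorem}\label{thm:nil}
Every $0$-trace on $\cT$ vanishes on all nilpotent endomorphisms.
\end{theorem}

The second concerns Kodaira-Spencer classes.

\begin{theorem}\label{thm:KS}
Let $\cT=\Dsg(R)$ for an ICIS $R=Q/(f_1,\dots,f_c)$ of even dimension. There is a countable algebraically closed subfield $k_0\subset\CC$, containing the coefficients of the $f_i$, with the following property. For every $k_0$-linear derivation $\partial$ of $\CC$ and every object $X$ on which $\chi_1$ is invertible, we have $\kappa_X=0$.
\end{theorem}

Both proofs rely on the following lifting lemma. Let $\mathcal M$ be the abelian category of finite dimensional dg $\Lambda$-modules, with closed morphisms of degree zero. We also write $F$ for the composite $\mathcal M\to\Dsg(\Lambda)\to\cT$.

\begin{lemma}\label{lem:lift}
Let $\varphi$ be a nilpotent endomorphism of $X\in\cT$. There are $M\in\mathcal M$, a nilpotent $g\in\End_{\mathcal M}(M)$ and an isomorphism $FM\cong X$ which carries $Fg$ to $\varphi$. In particular, $F$ is dense.
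\end{lemma}
\begin{proof}
Choose $C\in\Db(\Lambda)$ with $FC\cong X\oplus X'$. Since $F$ is full, there is an endomorphism $\psi$ of $C$ in $\Dsg(\Lambda)$ with $F\psi=\varphi\oplus1_{X'}$.

First we lift $\psi$ to $\Db(\Lambda)$. We may assume that $C$ is semi-free and bounded above, with finitely many generators in each degree. The generators of degree $>-n$ span a perfect dg submodule $P_n$, and $C_n:=C/P_n$ lies in degrees $\le-n$. The projection $\pi_n:C\to C_n$ is invertible in $\Dsg(\Lambda)$.

Write $\psi=s^{-1}u$ with $s,u:C\to C'$ in $\Db(\Lambda)$, where the cocone $L$ of $s$ is perfect. For $n\gg0$ we have $\Hom(L,C_n)=0$, so $\pi_n$ factors through $s$. Hence $\psi=\pi_n^{-1}v$ for some $v:C\to C_n$ in $\Db(\Lambda)$. As $\Hom(P_n,C_n)=0$ for degree reasons, we have $v=w\pi_n$ for an endomorphism $w$ of $C_n$. Then $(C,\psi)\cong(C_n,w)$ in $\Dsg(\Lambda)$.

Next we lift to $\mathcal M$. Since $C_n$ is semi-free, $w$ is represented by a closed morphism. For $m\gg0$, the canonical truncation $\tau_{\le-m}C_n$ is an acyclic dg submodule preserved by this morphism. The quotient $N$ belongs to $\mathcal M$, and we denote its induced endomorphism by $g$.

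By Fitting's lemma, $N=M\oplus M'$ with $g$ nilpotent on $M$ and invertible on $M'$. We have an isomorphism $FM\oplus FM'\cong X\oplus X'$ which carries $Fg$ to $\varphi\oplus1$. A morphism intertwining a nilpotent and an invertible endomorphism is zero. So this isomorphism is diagonal, and $(FM,Fg)\cong(X,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Let $t$ be a $0$-trace. By Lemma \ref{lem:lift}, it suffices to show that $t_{FM}(Fg)=0$ for nilpotent $g\in\End_{\mathcal M}(M)$. We use induction on $\dim M$, the case $M=0$ being trivial. Factor $g=ip$, where $p:M\to gM$ is surjective and $i:gM\to M$ is the inclusion. Then
\[ t_{FM}(Fi\,Fp)=t_{F(gM)}(Fp\,Fi). \]
Here $pi$ is the restriction of $g$ to $gM$, so it is nilpotent. Since $\dim gM<\dim M$, the right hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Let $L_1,\dots,L_n$ be the complexes obtained by applying $F$ to the simple $H^0(\Lambda)$-modules, and lift their differentials to $Q$. These lifts and the $f_i$ involve countably many complex coefficients. Let $k_0$ be the algebraic closure in $\CC$ of the field that they generate. Then $\partial$ kills the differential of each $L_i$.

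Put $r=(d-2)/2$, and let $t$ be the Calabi-Yau trace. By Remark \ref{rem:trace} (2), the formulas
\[ t'_X(b)=t_X(\chi_1^r\,b),\qquad t''_X(a)=t'_X(\kappa_X\,a) \]
define a $1$-trace $t'$ and a $0$-trace $t''$.

(i) We show that $t''_X(1)=0$ for every $X$. Call a complex $P$ \emph{triangular} if it has a filtration $0=P_0\subset\dots\subset P_m=P$ by subcomplexes spanned by basis vectors, such that each $P_j/P_{j-1}$, with its basis, is a shift of some $L_i$. Shifts and mapping cones of triangular complexes are triangular. Since $F$ is dense and the simple modules generate $\Db(\Lambda)$ under shifts and cones, $X$ is isomorphic to a triangular complex $P$. We have $t''_X(1)=t''_P(1)=t'_P(\kappa_P)$.

The diagonal blocks of $\partial\delta$ are zero. Hence $\kappa_{P_j}=\iota[1]\,b$ for a chain map $b:P_j\to P_{j-1}[1]$, where $\iota:P_{j-1}\to P_j$ is the inclusion. Moreover $b\iota=\kappa_{P_{j-1}}$. Since $t'$ is a $1$-trace,
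\[ t'_{P_j}(\kappa_{P_j})=t'_{P_{j-1}}(\kappa_{P_{j-1}}) \]
for each $j$. As $P_0=0$, the claim follows.

(ii) Let $X$ be indecomposable. Then $\End(X)=\CC\cdot1\oplus\rad\End(X)$, so $t''_X=0$ by (i) and Theorem \ref{thm:nil}. By Remark \ref{rem:trace} (1), we get $\chi_1^r\kappa_X=0$. This equality extends to direct sums. If $\chi_1$ is invertible on $X$, it gives $\kappa_X=0$.
\end{proof}

\section{Odd dimension}\label{s:odd}
In this section we apply Theorem \ref{thm:nil} to prove the following.

\begin{theorem}\label{thm:odd}
Let $R$ be an ICIS of odd dimension. If $R$ is covered by a dg algebra, then $R$ is a node. If $R$ is a node, then $\Dsg(R)\simeq\Dsg(\Lambda)$ for a finite dimensional algebra $\Lambda$.
\end{theorem}

The mechanism is easiest to see in dimension one.

\begin{example}\label{ex:order}
Let $\Gamma$ be a symmetric $\CC[[z]]$-order satisfying \cite[Assumption 3.1]{Luo}, for instance the cusp $\CC[[y,z]]/(y^2-z^3)$. Its stable category is $0$-Calabi-Yau. For an indecomposable projective module $P$, the stable endomorphism ring of $\rad P$ is local of length two \cite[Theorem 3.3]{Luo}. The Calabi-Yau trace is non-degenerate, so it is non-zero on the radical of this ring. By Theorem \ref{thm:nil}, the stable category of $\Gamma$ is not the singularity category of a finite dimensional algebra.
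\end{example}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Assume that $R$ is covered, and put $r=(d-1)/2$. By Remark \ref{rem:trace} (2), $a\mapsto t_X(\chi_1^ra)$ is a $0$-trace. Let $\varphi\in\rad\End(X)$. For every $a\in\End(X)$ the product $\varphi a$ is nilpotent, so $t_X(\chi_1^r\varphi a)=0$ by Theorem \ref{thm:nil}. Hence $\chi_1^r\varphi=0$ by Remark \ref{rem:trace} (1). This proves that
\begin{equation}\label{eq:ss}
\rad\End(X)=0\quad\text{whenever $\chi_1$ is invertible on $X$.}
\end{equation}

(i) Assume $c\ge2$. Take $X=K_\theta$ for $\theta=\chi_2^2$, and put $\varphi=\chi_1^{-1}\chi_2\in\End(X)$. This element is central, since the $\chi_i$ are natural. By Lemma \ref{lem:koszul} (1), it acts on $H^*(X)$ in large degrees as a non-zero operator with square zero. In particular $\varphi\neq0$.

Let $Y$ be the summand of $X$ on which $\varphi$ is invertible in the Fitting decomposition. Then $H^n(Y)=0$ for $n\gg0$, so $Y=0$ by (C1). Thus $\varphi$ is a non-zero central nilpotent element, which contradicts \eqref{eq:ss}.

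(ii) We now know that $c=1$. Then \eqref{eq:ss} applies to $k\oplus k[1]$, and $R$ is a node by (C2).

Conversely, let $R$ be a node. By Kn\"orrer periodicity \cite{Kn}, $\Dsg(R)$ is equivalent to $\Dsg(\CC[[x,y]]/(xy))$. This is the semisimple category with two indecomposable objects exchanged by $[1]$. It is also the singularity category of the radical square zero algebra of an oriented cycle with two vertices.
\end{proof}

\begin{remark}
The theorem fails for general Gorenstein isolated singularities. The singularity category of the quotient singularity $\frac13(1,1,1)$ is the cluster category of the Kronecker quiver with three arrows \cite{KMV}. By \cite{BIRS}, this is the singularity category of a finite dimensional Gorenstein algebra.
\end{remark}

\section{Even dimension}\label{s:even}
In this section we apply Theorem \ref{thm:KS}.

\begin{theorem}\label{thm:even}
Let $R$ be an ICIS of even dimension. If $R$ is covered by a dg algebra, then $R$ is a simple hypersurface singularity.
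\end{theorem}

We use Arnold's classification in the following form \cite[Section I.2.4]{GLS}. Let $f\in\fn^2$ define an isolated singularity which is not simple. In suitable coordinates,
\[ f=g(x_1,\dots,x_s)+x_{s+1}^2+\dots+x_e^2,\qquad g\in(x_1,\dots,x_s)^3, \]
and one of the following holds.
\begin{itemize}
\item[] Case 1: $s\ge3$, or $s=2$ and $g\in(x_1,x_2)^4$.
\item[] Case 2: $s=2$ and $g\in(x_1,x_2^2)^3$.
\end{itemize}

Our test objects are attached, as in \cite{BGS}, to ideals whose square contains $f$.

\begin{lemma}\label{lem:ideal}
Assume that $R=Q/(f)$ has even dimension and is covered by a dg algebra. Let $k_0$ and $\partial$ be as in Theorem \ref{thm:KS}. Then every ideal $I\subset\fn$ with $f\in I^2$ satisfies $\partial I\subset I$.
\end{lemma}
\begin{proof}
Choose generators $a_1,\dots,a_m$ of $I$ and write $f=\sum_ja_jb_j$ with $b_j\in I$. On the exterior algebra of a free $Q$-module with basis $v_1,\dots,v_m$, consider the odd operator
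\[ \tilde\delta=\sum_j\bigl(a_j\,\iota_j+b_j\,v_j\wedge-\bigr), \]
where $\iota_j$ is contraction with the $j$-th dual basis vector. Then $\tilde\delta^2=f$. Reducing modulo $f$, we obtain a $2$-periodic acyclic complex $(P,\delta)$ whose entries are $0$, $\pm a_j$ and $\pm b_j$.

Since $c=1$, the operator $\chi_1$ is invertible, and Theorem \ref{thm:KS} gives $\kappa_P=0$. By \eqref{eq:conn}, all entries of $\partial\delta$ lie in $I/(f)$. Hence $\partial a_j\in I$ for each $j$.
\end{proof}

\begin{example}
Let $f=x_1^3+x_2^3+x_3^3$. Each point $(1:p_2:p_3)$ of this cubic curve gives an ideal $I=(x_2-p_2x_1,\,x_3-p_3x_1)+\fn^2$ with $f\in I^2$. A derivation which moves the point along the curve does not preserve $I$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Each $\lambda\in\CC\smallsetminus k_0$ is transcendental over $k_0$. Hence there is a $k_0$-linear derivation $\partial$ of $\CC$ with $\partial\lambda=1$.

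(i) Assume $c\ge2$. Choose such $\lambda$ and $\partial$, and let $P$ be a minimal complex isomorphic to $K_\theta$ for $\theta=\chi_2-\lambda\chi_1$. By Lemma \ref{lem:koszul} (2) and Theorem \ref{thm:KS}, equation \eqref{eq:conn} holds. Lifting it to $Q$, we get
\[ \partial\tilde\delta=\tilde A\tilde\delta-\tilde\delta\tilde A+\sum_if_ih_i \]
for some matrices $h_i$. Now we differentiate \eqref{eq:eis}. Since $\partial f_i=0$, we obtain
\[ \sum_if_i\bigl(\partial\tilde t_i-[\tilde A,\tilde t_i]-h_i\tilde\delta-\tilde\delta h_i\bigr)=0 . \]
The $f_i$ form a regular sequence, so each bracket has entries in $(f_1,\dots,f_c)$. Let $T_i$ and $\bar A$ be the reductions of $\tilde t_i$ and $\tilde A$ modulo $\fn$. As $P$ is minimal, it follows that
\[ \partial T_i=[\bar A,T_i]\qquad\text{for all } i. \]

For $n\gg0$, the components of these maps from degree $-n-2$ to degree $-n$ satisfy $T_2=\lambda T_1$, by Lemma \ref{lem:koszul} (1). For these components we therefore have
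\[ \lambda[\bar A,T_1]=[\bar A,T_2]=\partial(\lambda T_1)=T_1+\lambda[\bar A,T_1], \]
so $T_1=0$. Thus $\chi_1$ acts as zero on $H^n(K_\theta)$ for $n\gg0$. This contradicts Lemma \ref{lem:koszul}.

(ii) We now know that $R=Q/(f)$. Assume that $f$ is not simple. We first choose coordinates as above, and then choose $k_0$.

In Case 1, let $g_3$ be the cubic part of $g$. Its zero set in $\mathbb P^{s-1}(\CC)$ has positive dimension, so it contains a point which is not defined over $k_0$. After permuting $x_1,\dots,x_s$, this point is $(1:p_2:\dots:p_s)$ with $p_2\notin k_0$. Put
\[ J=(x_2-p_2x_1,\dots,x_s-p_sx_1),\qquad I=J+(x_{s+1},\dots,x_e)+\fn^2 . \]
Then $g\in J\fn^2+\fn^4\subset I^2$, and hence $f\in I^2$. If $\partial p_2=1$, then $\partial(x_2-p_2x_1)=-x_1$. This does not lie in $I$, because $Q/I=\CC[x_1]/(x_1^2)$.

In Case 2, choose $\lambda\notin k_0$ and put
\[ y=x_1-\lambda x_2^2,\qquad I=(y,\,x_2^3,\,x_3,\dots,x_e). \]
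Then $g\in(y,x_2^2)^3=(y^3,\,y^2x_2^2,\,yx_2^4,\,x_2^6)\subset I^2$, and hence $f\in I^2$. If $\partial\lambda=1$, then $\partial y=-x_2^2$. This does not lie in $I$, because $Q/I=\CC[x_2]/(x_2^3)$.

Both cases contradict Lemma \ref{lem:ideal}. Therefore $f$ is simple.
\end{proof}

\section{Projective varieties and types $D$ and $E$}\label{s:DE}
We first translate the preceding theorems to varieties.

\begin{theorem}\label{thm:var}
Let $X$ be a Gorenstein projective variety with isolated singularities which has a tilting object or a Kawamata type decomposition. Let $x$ be a singular point at which $X$ is a complete intersection. Then $x$ is a node if $\dim X$ is odd, and a simple singularity if $\dim X$ is even.
\end{theorem}
\begin{proof}
In both cases $\Dsg(X)\simeq\Dsg(\Lambda)$ for a finite dimensional algebra $\Lambda$. By Proposition \ref{pro:global} (2), this algebra covers $\widehat{\cO}_{X,x}$. Now apply Theorems \ref{thm:odd} and \ref{thm:even}.
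\end{proof}

When the singularities can be smoothed globally, we can say more. We write $T_X=\mathcal{H}om(\Omega_X,\cO_X)$.

\begin{theorem}\label{thm:DE}
Let $X$ be a projective variety with isolated complete intersection singularities and $H^2(X,T_X)=0$. If $X$ has a tilting object, then all its singularities are of type $A$.
\end{theorem}

We need two lemmas. The first is well known.

\begin{lemma}\label{lem:basis}
Let $Y$ be a smooth projective variety with a tilting object, and let $E_1,\dots,E_n$ represent the isomorphism classes of its indecomposable summands. Then the Chern characters $\operatorname{ch}E_i$ form a basis of $H^*(Y,\QQ)$.
\end{lemma}
\begin{proof}
The endomorphism algebra has finite global dimension. A finite projective bimodule resolution expresses the class of the diagonal in $K_0(Y\times Y)$ as a combination of the classes $E_i\boxtimes E_j^\vee$. Hence the $\operatorname{ch}E_i$ span $H^*(Y,\QQ)$. The matrix of Euler pairings of the $E_i$ is the Cartan matrix, which is invertible. By the Riemann-Roch theorem, the $\operatorname{ch}E_i$ are linearly independent.
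\end{proof}

\begin{lemma}\label{lem:family}
Let $X$ be as in Theorem \ref{thm:DE}, with tilting object $E$. There is a flat projective family $\cX\to B$ over a smooth variety, with fibre $X$ over a point $0$, satisfying the following.
\begin{itemize}
\item[(1)] The induced map from the germ $(B,0)$ to the product of the bases of the miniversal deformations of the singular points of $X$ is a submersion.
\item[(2)] The generic fibre has a tilting object defined over the function field of $B$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $\cO_X\in\mathrm K^{\mathrm b}(\add E)$, some summand $E'$ of $E$ has non-zero rank. For $\alpha\in H^2(X,\cO_X)$, the trace of $\alpha\cdot1_{E'}\in\Ext^2(E',E')=0$ is $\operatorname{rank}(E')\alpha$. Thus $H^2(X,\cO_X)=0$.

The sheaf $\mathcal{E}xt^1(\Omega_X,\cO_X)$ has finite support, and the higher $\mathcal Ext$ sheaves vanish. As $H^2(X,T_X)=0$, the local-to-global spectral sequence shows that $\Ext^2(\Omega_X,\cO_X)=0$ and that
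\[ \Ext^1(\Omega_X,\cO_X)\to H^0(X,\mathcal{E}xt^1(\Omega_X,\cO_X)) \]
is surjective. So the formal miniversal deformation of $X$ has a smooth base, whose tangent space maps onto that of the product of the local bases. Since $H^2(X,\cO_X)=0$, an ample line bundle extends to this deformation. The algebraization theorems of Grothendieck and Artin \cite[Section 2.5]{Se} now give the family.

(2) As $\Ext^{<0}(E,E)=0$, the complex $E$ is a point of Lieblich's algebraic stack of complexes on $\cX/B$ \cite{Li}. Obstructions lie in $\Ext^2(E,E)=0$, so this stack is smooth over $B$ at $E$. After replacing $B$ by an \'etale neighbourhood of $0$, we may extend $E$ to a perfect complex $\cE$ on $\cX$.

We work over the local ring $\cO_{B,0}$. The complex $\Gamma=\RHom(\cE,\cE)$ is perfect over this ring, and its closed fibre is $\End(E)$. Hence $\Gamma$ is free and concentrated in degree zero. For a perfect complex $G$, the cone of
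\[ \RHom(\cE,G)\otimes^{\mathbf L}_\Gamma\cE\to G \]
is bounded above with coherent cohomology. Its derived restriction to $X$ is zero, since $E$ is tilting. By Nakayama's lemma and properness, the cone is zero. Therefore $\cE$ is a generator, and it restricts to a tilting object on the generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DE}]
By Theorem \ref{thm:var}, we may assume that $\dim X$ is even and that all singularities are simple. Suppose that $x$ is of type $D$ or $E$. Take the family of Lemma \ref{lem:family}. Let $B^\circ\subset B$ be the open set over which it is smooth, which is non-empty by part (1) of that lemma. Choose $b\in B^\circ$ close to $0$, and put $V=H^*(\cX_b,\QQ_\ell)$ for a prime $\ell$.

(i) We show that the monodromy group permutes a basis of $V$. Let $K$ be the function field of $B$. The tilting object of the generic fibre remains tilting over $\bar K$, and the Galois group of $\bar K/K$ permutes the isomorphism classes of its indecomposable summands. The field $\bar K$ is abstractly isomorphic to $\CC$. By Lemma \ref{lem:basis} and the comparison theorem, the Chern characters of these summands form a basis of $H^*(\cX_{\bar K},\QQ_\ell)\cong V$. Tate twists are trivial because $K\supset\CC$, so the Galois group permutes this basis. This group surjects onto the \'etale fundamental group of $B^\circ$, and the claim follows.

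(ii) By Lemma \ref{lem:family} (1), we can vary the deformation of $x$ freely while keeping a fixed smoothing of the other singular points. By Picard-Lefschetz theory \cite{AGV}, the monodromy group then contains the reflections in a distinguished basis of vanishing cycles of $x$. This basis can be chosen so that its intersection matrix is, up to sign, the Cartan matrix of the Dynkin diagram of $x$. That matrix is non-degenerate, so the classes of these cycles in $V$ are linearly independent.

The diagram contains $D_4$. We therefore obtain distinct reflections $s_0,s_1,s_2,s_3$ of $V$ such that $s_1,s_2,s_3$ commute with each other and none of them commutes with $s_0$.

(iii) A permutation of a basis whose fixed space is a hyperplane is a transposition. By (i), all $s_i$ are transpositions. Hence $s_1,s_2,s_3$ have pairwise disjoint supports, and each of these meets the support of $s_0$. This is impossible, since the support of $s_0$ has two elements.
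\end{proof}

\begin{corollary}\label{cor:rational}
A normal Gorenstein projective rational surface with a tilting object has only singularities of type $A$.
\end{corollary}
\begin{proof}
Let $\pi:Y\to X$ be the minimal resolution. The first paragraph of the proof of Lemma \ref{lem:family} uses only the tilting object and gives $H^2(X,\cO_X)=0$. We also have $H^1(Y,\cO_Y)=0$. By the Leray spectral sequence, $R^1\pi_*\cO_Y=0$. So the singularities of $X$ are rational and Gorenstein, that is, Du Val.

For such singularities, $\pi^*\omega_X=\omega_Y$ and $\pi_*\Omega_Y=\Omega_X^{\vee\vee}$. By Serre duality,
\[ H^2(X,T_X)^*\cong H^0(X,\Omega_X^{\vee\vee}\otimes\omega_X)\cong H^0(Y,\Omega_Y\otimes\omega_Y). \]
The last space is zero, since $Y$ is rational. Hence Theorem \ref{thm:DE} applies.
\end{proof}

\end{document}
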